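\documentclass{article}
\usepackage[USenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\setlist[enumerate]{label=$(\roman*)$}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\addM}{\operatorname{add}(\mathcal M)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}

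\title{Turbulence and Generic Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shani has conjectured that Hjorth's turbulence dichotomy extends to all analytic equivalence relations once classification by countable structures is replaced by generic classification. We refute this with an $F_\sigma$ equivalence relation. We go on to show that the equivalence relation induced by an analytic ideal is generically classifiable exactly if it is Borel reducible to $E_1^\omega$. Answering a question of Shani, we also show that the least length of a generic classification of $E_1$ by sequences of $E_0$-classes is $\addM$.
\end{abstract}

\section{Introduction}

Borel reducibility, written $\leq_B$, compares classification problems by the invariants they require. For problems that come from a Polish group action, Hjorth located the point at which countable structures stop being sufficient as invariants.

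\begin{fact}[Hjorth, \cite{Hjo00,Hjo02}]\label{hjorthfact}
A Borel orbit equivalence relation $E$ is classifiable by countable structures if and only if no orbit equivalence relation of a turbulent action is Borel reducible to $E$.
\end{fact}

Let $E_0$ and $E_1$ be the relations of eventual agreement on $2^\omega$ and on $(2^\omega)^\omega$ respectively. Kechris and Louveau \cite{KL97} proved that $E_1$ is not Borel reducible to any orbit equivalence relation, so it lies outside the scope of Fact \ref{hjorthfact}. Shani discovered that $E_1$ has well behaved invariants nonetheless, provided that they are allowed to be uncountable.

\begin{defn}[Shani, \cite{Sha21}]\label{classdef}
Let $E$ be an analytic equivalence relation on a Polish space $X$. A \textit{generic} (or \textit{generically absolute}) \textit{classification} of $E$ is a map $c$ on $X$, defined by a formula with a set parameter, so that
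\begin{enumerate}
\item in every $\mathrm{ZF}$ extension $W$ of $V$, the formula defines an $E$-invariant map $c^W$ on $X^W$,
\item $c^W\subseteq c^{W'}$ whenever $W\subseteq W'$ are such extensions and
\item if $W$ is $V$ or an extension of $V$ by one Cohen real, then $c^W(x)=c^W(y)$ implies $x\mathrel{E}y$.
\end{enumerate}
If there is such a map then $E$ is \textit{generically classifiable}.
\end{defn}

The Scott analysis is an example, so this extends classification by countable structures. Let $\mathfrak b$ be the bounding number and $\mathcal M$ the meager ideal.

\begin{fact}[Shani, \cite{Sha21}]\label{shanifact}
\leavevmode
\begin{enumerate}
\item If $E\leq_B F$ and $F$ has a generic classification, then $E$ has one with the same kind of invariants.
\item $E_1$ has a generic classification by sequences of $E_0$-classes of length $\mathfrak b$.
\item $E_1$ has no generic classification by sequences of $E_0$-classes of length less than $\addM$.
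\end{enumerate}
\end{fact}

Since $\addM<\mathfrak b$ is consistent, this leaves a gap.

\begin{que}[Shani, \cite{Sha21}]\label{lengthque}
What is the least $\kappa$ so that $E_1$ has a generic classification by $\kappa$-sequences of $E_0$-classes?
\end{que}

Turbulence can be detached from group actions as well. Larson and Zapletal \cite[Theorem 3.2.2]{LZ20} showed that an action with dense and meager orbits is generically turbulent exactly if $V[x]\cap V[g\cdot x]=V$ for a Cohen generic pair $(g,x)$. Building on this, Shani extended the notion to analytic equivalence relations by means of an intersection model of Kanovei, Sabok and Zapletal \cite{KSZ13}. We use it in the following form.

\begin{defn}\label{turbdef}
Let $E$ be an analytic equivalence relation on a Polish space $X$.
\begin{enumerate}
\item For $x\in X$ in a generic extension, $V[[x]]_E$ is the intersection of all models $V[y]$, where $y\mathrel{E}x$ and $y$ lies in some further generic extension.
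\item $E$ is \textit{turbulent} if its classes are meager and $V[[x]]_E=V$ for Cohen generic $x\in X$.
\end{enumerate}
\end{defn}

A turbulent relation has no generic classification $c$. Indeed, $c(x)\in V[[x]]_E=V$, so some condition decides $c(x)$. Two mutually generic points below this condition then have the same invariant, although they are inequivalent by the Kuratowski--Ulam theorem. Shani conjectured that there is no other obstruction.

\begin{conj}[Shani, \cite{Sha21}]\label{shaniconj}
An analytic equivalence relation $E$ is generically classifiable if and only if no turbulent equivalence relation is Borel reducible to $E$.
\end{conj}

We will disprove this in $\mathrm{ZFC}$. The counterexample comes from an ideal, and we will determine all analytic ideals which yield one. Our ideals contain all finite sets.

\begin{defn}
Let $I$ be an ideal on a countably infinite set $S$.
\begin{enumerate}
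\item $E_I$ is the relation on $\Pow(S)$ given by $x\mathrel{E_I}y\Leftrightarrow x\sd y\in I$.
\item $I^\perp$ is the ideal of all sets which have finite intersection with every member of $I$.
\item $I$ is \textit{tall} if $I^\perp$ has no infinite member.
\item $I$ is \textit{Fr\'echet} if every $B\notin I$ has an infinite subset in $I^\perp$. Equivalently, no restriction $I\res B=I\cap\Pow(B)$ with $B\notin I$ is tall.
\end{enumerate}
\end{defn}

For countable structures, the classifiable ideals have long been known.

\begin{fact}[Kechris \cite{Kec98}, Solecki \cite{Sol99}]\label{ksfact}
If $I$ is an analytic ideal, then $E_I$ is classifiable by countable structures if and only if $E_I\leq_B E_0^\omega$.
\end{fact}

\section{Overview}

In Section \ref{branchsection}, we refute Conjecture \ref{shaniconj}. The \textit{branching ideal} $\Br$ consists of the subsets of $2^{<\omega}$ that can be covered by finitely many branches. Recall that $F$ is \textit{generically $E_0$-ergodic} if every Baire measurable homomorphism from $F$ to $E_0$ maps a comeager set into a single class.

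\begin{thm}\label{mainthm}
The $F_\sigma$ equivalence relation $E_\Br$ is not generically classifiable, and no turbulent equivalence relation is Borel reducible to it. Moreover, no generically $E_0$-ergodic equivalence relation with meager classes is Borel reducible to it.
\end{thm}

By the last sentence, the details of Definition \ref{turbdef} do not matter here. The conjecture fails for every notion of turbulence which, like Hjorth's, implies meager classes and generic $E_0$-ergodicity.

Section \ref{e1section} answers Question \ref{lengthque}.

\begin{thm}\label{lengththm}
The least $\kappa$ so that $E_1$ has a generic classification by $\kappa$-sequences of $E_0$-classes is $\addM$.
\end{thm}

In Section \ref{idealsection}, we prove the counterpart of Fact \ref{ksfact} for generic classification.

\begin{thm}\label{idealthm}
Let $I$ be an analytic ideal on $\omega$. Some turbulent equivalence relation is Borel reducible to $E_I$ if and only if $I$ is not Fr\'echet. Furthermore, the following are equivalent:
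\begin{enumerate}
\item\label{it1} $E_I$ is generically classifiable.
\item\label{it2} $I$ is Fr\'echet in the extension by a Cohen real and no restriction of $I$ is isomorphic to $\Br$.
\item\label{it3} $I$ is the intersection of countably many countably generated ideals.
\item\label{it4} $E_I\leq_B E_1^\omega$.
\item\label{it5} $E_I$ has a generic classification by $\addM$-sequences of $E_0$-classes.
\end{enumerate}
\end{thm}

Under a mild assumption, it follows that the conjecture becomes true for ideals once $E_\Br$ is added as a second obstruction, see Corollary \ref{repaircor}.

Our negative results apply Definition \ref{classdef} only to set generic extensions. The classification built in Section \ref{e1section} is absolute between all transitive models of $\mathrm{ZF}$ containing its parameter. Analytic sets and Borel maps are reinterpreted in extensions as usual. We freely use Shoenfield absoluteness, as well as the fact that an open set $O$ forces the Cohen generic point into an analytic or coanalytic set $Z$ exactly if $Z$ is comeager in $O$.

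\section{Turbulence Is Not the Only Obstruction}

\subsection{The case of the branching ideal}\label{branchsection}

If $A\in I^\perp$, then the class of $x\cap A$ modulo finite sets is an $E_I$-invariant of $x$. We will see that a Fr\'echet ideal has enough of these invariants to exclude turbulence. For $\Br$ however, a Cohen real adds an infinite antichain which is almost disjoint from all old ones. No invariant, of whatever rank, will notice a change on a sufficiently late tail of this antichain.

We start with turbulence.

\begin{prop}\label{frechetprop}
Suppose $I$ is an analytic Fr\'echet ideal on $\omega$ and $F\leq_B E_I$ is an equivalence relation with meager classes on a Polish space $Y$. Then $F$ is neither turbulent nor generically $E_0$-ergodic.
\end{prop}

\begin{proof}
Let $f\colon Y\to\Pow(\omega)$ be a Borel reduction and let $G\subseteq Y$ be a dense $G_\delta$ set on which $f$ is continuous. Fix a countable base $\mathcal O$ of nonempty open sets. For $O\in\mathcal O$, pick $w_O\in G\cap O$ and put
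$$U_O=\bigcup_{w\in G\cap O}\bigl(f(w)\sd f(w_O)\bigr),\qquad Z_O=\{w\in Y\mid (f(w)\sd f(w_O))\setminus U_O\in I\}.$$
The set $Z_O$ is analytic and $F$-invariant, and it contains $G\cap O$.

\begin{claim}
Suppose $O^\ast$ is a nonempty open set in which every $Z_O$ is meager or comeager. Then there is an infinite $A\in I^\perp$ so that all fibers of the map $w\mapsto f(w)\cap A$ are meager in $O^\ast$.
\end{claim}

\begin{proof}
If $O\subseteq O^\ast$ then $Z_O$ must be comeager in $O^\ast$. As $F$ has meager classes, there are inequivalent $w,w'$ which belong to $Z_O$ for all basic $O\subseteq O^\ast$. Then $f(w)\sd f(w')\notin I$, so this set has an infinite subset $A\in I^\perp$.

For basic $O\subseteq O^\ast$, the set $A\setminus U_O$ is in both $I$ and $I^\perp$, hence finite. Thus $A$ meets $U_O$, which means that our map is not constant on $G\cap O$. Its fibers in $G\cap O^\ast$ are therefore relatively closed with empty interior.
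\end{proof}

If $F$ were generically $E_0$-ergodic, every invariant analytic set would be meager or comeager, and the claim would apply to $O^\ast=Y$. Identifying $A$ with $\omega$, the map $w\mapsto f(w)\cap A$ would be a Borel homomorphism to $E_0$ under which every class has a meager preimage. This is a contradiction.

Now let $w\in Y$ be Cohen generic and assume $V[[w]]_F=V$. For any $w'\mathrel{F}w$ in a further extension we have $f(w)\sd f(w')\in I$. Hence $V[w']$ contains the set $\{O\in\mathcal O\mid w\in Z_O\}$, and it contains $f(w)\cap A$ for every $A\in I^\perp\cap V$. By our assumption, all of these sets are in $V$. Some neighborhood $O^\ast$ of $w$ decides the first one, so the claim applies to $O^\ast$ and yields a set $A$. But now $f(w)\cap A\in V$ places $w$ in a meager Borel set coded in $V$, which is impossible.
\end{proof}

Write $T=2^{<\omega}$ and $T_s=\{t\in T\mid s\subseteq t\}$. For $r\in 2^\omega$, let $b_r=\{r\res n\mid n<\omega\}$. The next lemma is well known.

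\begin{lemm}\label{branchlemm}
A set $a\subseteq T$ is in $\Br$ if and only if it contains no infinite antichain. The ideal $\Br$ is $F_\sigma$ and Fr\'echet.
\end{lemm}

\begin{proof}
An antichain meets each branch at most once, so antichains are in $\Br^\perp$. If $a\notin\Br$, we find $r$ with $a\cap T_{r\res n}\notin\Br$ for all $n$. Each of these sets has an element outside of $b_r$, and a sufficiently sparse sequence of such elements is an antichain. Finally, for each $n$ the sets covered by $n$ branches form a compact family.
\end{proof}

The following argument is an induction on rank in the spirit of Hjorth's proof that turbulent actions are generically ergodic for isomorphism relations \cite{Hjo00}.

\begin{thm}\label{noclassthm}
$E_\Br$ is not generically classifiable.
\end{thm}

\begin{proof}
Let $\PP$ be the forcing of finite partial functions from $T$ to $2$. We identify its generic filters with subsets of $T$. Let $r\in 2^\omega$ be Cohen generic over $V$ and let $x\subseteq T$ be $\PP$-generic over $V[r]$. Note that $V[r][x]$ is an extension of $V$ by one Cohen real. Set
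$$N=V[r][x\setminus b_r]\qquad\text{and}\qquad\mathcal Y=\{x\sd a\mid a\in\Pow(T)\cap V[r]\}.$$
Every $y\in\mathcal Y$ is $\PP$-generic over $V[r]$ and satisfies $V[r][y\setminus b_r]=N$. First we show that if a name from $V$ ignores the branch $b_r$, then it ignores finite changes in a whole cone.

\begin{claim}\label{coneclaim}
Suppose $\tau\in V$ is a $\PP$-name, $y\in\mathcal Y$ and $\tau^y\in N$. Then the following holds for all large $n$. If $y'\in\mathcal Y$ and $y\sd y'\subseteq T_{r\res n}$, then $\tau^{y'}\in N$ and $\tau^{y'\sd e}=\tau^{y'}$ for all finite $e\subseteq T_{r\res n}$.
\end{claim}

\begin{proof}
Let $\PP_r\in V[r]$ consist of the conditions whose domain is disjoint from $b_r$. As $\tau^y\in N$, there are a $\PP_r$-name $\sigma\in V[r]$ and a condition $p$ in the filter given by $y$ so that $p$ forces $\sigma=\tau$ over $V[r]$.

For $t\in T$, let $\tau_t$ be the image of $\tau$ under the automorphism of $\PP$ that flips the value at $t$. Thus $\tau_t^z=\tau^{z\sd\{t\}}$ for generic $z$. Consider
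$$D=\{t\in T\mid p\forces\tau_t=\tau\}.$$
The forcing relation for atomic formulas is absolute, so $V$ and $V[r]$ compute the same set $D$. If $t\in b_r\setminus\dom(p)$, then flipping $t$ affects neither the value of $\sigma$ nor whether the generic extends $p$. Hence $t\in D$.

So $D$ contains all long enough initial segments of $r$. As $D\in V$, for all large $n$ the condition $r\res n$ forces that $D$ contains all initial segments of the Cohen real of length at least $n$. This means $T_{r\res n}\subseteq D$. For large $n$ we also have $T_{r\res n}\cap\dom(p)=\emptyset$. Any $y'$ as in the claim then extends $p$, so $\tau^{y'}=\sigma^{y'}\in N$, and we may flip the elements of $e$ one at a time without changing the value of $\tau$.
\end{proof}

Next, we pass from finite changes to an infinite one. Let
$$a_n=\{(r\res k)\cat(1-r(k))\mid k\geq n\}.$$
This is an infinite antichain in $V[r]$ and $a_n\subseteq T_{r\res n}$.

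\begin{claim}\label{tailclaim}
Suppose $\tau\in V$ is a $\PP$-name, $y\in\mathcal Y$ and $\tau^y\in N$. Then $\tau^{y\sd a_n}=\tau^y$ for all large $n$.
\end{claim}

\begin{proof}
We argue by induction on the rank of $\tau$, for all $y$ simultaneously. Let $n$ be large enough for Claim \ref{coneclaim} and put $y_0=y$ and $y_1=y\sd a_n$. Then $\tau^{y_0},\tau^{y_1}\in N$. We show $\tau^{y_i}\subseteq\tau^{y_{1-i}}$ for both $i<2$.

An element of $\tau^{y_i}$ has the form $\rho^{y_i}$, where $(\rho,q)\in\tau$ and $y_i$ extends $q$. It belongs to $N$ by transitivity. By induction, we may choose $m\geq n$ so large that $\rho^{y_i\sd a_m}=\rho^{y_i}$ and $a_m\cap\dom(q)=\emptyset$. Then
$$\rho^{y_i}=\rho^{y_i\sd a_m}\in\tau^{y_i\sd a_m}=\tau^{y_{1-i}}.$$
The last equality holds by Claim \ref{coneclaim}, since $y_i\sd a_m$ and $y_{1-i}$ differ by the finite set $a_n\setminus a_m\subseteq T_{r\res n}$.
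\end{proof}

Assume that $c$ is a generic classification of $E_\Br$ and let $\tau\in V$ be a $\PP$-name for the value of $c$ at the generic set. In $V[r][x]$, we have $c(y)=\tau^y$ for all $y\in\mathcal Y$. Since $x$ and $x\setminus b_r$ are equivalent,
$$\tau^x=c(x)=c(x\setminus b_r)\in N.$$
Claim \ref{tailclaim} gives $n$ with $c(x\sd a_n)=c(x)$. But $a_n\notin\Br$, so $c$ identifies two inequivalent points in a Cohen extension of $V$, a contradiction.
\end{proof}

Together, Proposition \ref{frechetprop}, Lemma \ref{branchlemm} and Theorem \ref{noclassthm} prove Theorem \ref{mainthm}.

\subsection{The case of $E_1$}\label{e1section}

Shani's invariants record the part of $x\in(2^\omega)^\omega$ below the graph of a function from an unbounded family, modulo finite changes. We will instead convert each tail of $x$ into a Cohen real and let that real determine how much of it is recorded. Two classical results on the meager ideal are needed.

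\begin{fact}[Truss, Miller, Bartoszy\'nski, see {\cite[Chapter 2]{BJ95}}]\label{covfact}
\leavevmode
\begin{enumerate}
\item $\addM=\min\{\mathfrak b,\covM\}$.
\item There is $\mathcal F\subseteq\omega^{\omega\times\omega}$ of size $\covM$ so that for every $g\in\omega^{\omega\times\omega}$, some $f\in\mathcal F$ agrees with $g$ in only finitely many places.
\end{enumerate}
\end{fact}

Fix such a family $\mathcal F$ in $V$.

\begin{lemm}\label{avoidlemm}
Let $\langle s_n\mid n<\omega\rangle$ be a sequence of elements of $\omega^{<\omega}$ in an extension by a Cohen real. Then there is $f\in\mathcal F$ so that for infinitely many $n$,
$$s_n(k)\neq f(n,k)\text{ for all }k<|s_n|.$$
\end{lemm}

\begin{proof}
Work in $V$ with names $\dot s_n$. Let $\langle q_n\mid n<\omega\rangle$ list every Cohen condition infinitely often and choose $q_n'\leq q_n$ and $t_n$ with $q'_n\forces\dot s_n=\check t_n$. Take $g$ with $g(n,k)=t_n(k)$ whenever $k<|t_n|$, and let $f\in\mathcal F$ agree with $g$ only finitely often. For all but finitely many $n$, the condition $q_n'$ forces the displayed statement. This suffices, as $\{q_n'\mid n\geq m\}$ is dense for every $m$.
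\end{proof}

Let $X=(2^\omega)^\omega$. A \textit{chart} is a pair of codes in $V$ for Borel maps $\varphi\colon X\to\omega^\omega$ and $\psi\colon\omega^\omega\to X$. It \textit{fits} a point $z\in X$ of some extension if $\varphi(z)$ is Cohen generic over $V$ and $\psi(\varphi(z))=z$.

\begin{lemm}\label{chartlemm}
In an extension by a Cohen real, every $z\in X\setminus V$ has a fitting chart.
\end{lemm}

\begin{proof}
Let $\dot z$ be a name for $z$. The Boolean values of the statements $\dot z\in B$, for $B$ Borel, form a $\sigma$-subalgebra $\mathbb A$ of the Cohen algebra. By the ccc it is a complete subalgebra, and $V[z]$ is the corresponding extension. In particular, every real in $V[z]$ is the image of $z$ under a Borel map coded in $V$. As $\mathbb A$ has a countable dense subset and $z\notin V$, we have $V[z]=V[d]$ for a Cohen real $d\in\omega^\omega$. Thus each of $z$ and $d$ is the image of the other under a Borel map coded in $V$.
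\end{proof}

\begin{proof}[Proof of Theorem \ref{lengththm}.]
By Facts \ref{shanifact} and \ref{covfact}, it is enough to find a generic classification of length $\covM$. In $V$, fix wellorders of $X$ and of the set of $\omega$-sequences of charts. Let $x\in X$ be a point in any extension and write $x^n=\langle x(n+k)\mid k<\omega\rangle$. We first assign a \textit{label} to $x$.
\begin{enumerate}[label=(\alph*)]
\item\label{casea} If $x$ is $E_1$-equivalent to a point of $V$, its label is the least such point.
\item\label{caseb} Suppose it is not, but there is a sequence $\langle(\varphi_j,\psi_j)\mid j<\omega\rangle\in V$ of charts so that for all but finitely many $n$, one of these charts fits $x^n$. Then the label is the least such sequence.
\item\label{casec} Otherwise the label is $\emptyset$.
\end{enumerate}
We regard labels from different cases as distinct. There are only $2^{\aleph_0}$ labels in $V$, so we may fix in $V$ an assignment of pairwise $E_0$-inequivalent reals to them. Let $\ell(x)$ be the real assigned to the label of $x$.

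In case \ref{caseb}, let $j_n(x)$ be the least index $j$ of a chart in the label that fits $x^n$, and put $d_n(x)=\varphi_j(x^n)$ for this $j$. These are defined for all but finitely many $n$. For $f\in\mathcal F$, genericity yields a least $k=k_n^f(x)$ with $d_n(x)(k)=f(n,k)$. Let
$$S_f(x)=\bigl\{\bigl(n,\ j_n(x),\ d_n(x)\res(k_n^f(x)+1)\bigr)\bigm| j_n(x)\text{ is defined}\bigr\}.$$
In the other two cases, let $S_f(x)=\emptyset$. Identifying $\omega\times\omega\times\omega^{<\omega}$ with $\omega$ and enumerating $\mathcal F$ in type $\covM$, we define
$$c(x)=\langle[\ell(x)]_{E_0}\rangle\cat\langle[S_f(x)]_{E_0}\mid f\in\mathcal F\rangle.$$
As parameter we use the objects fixed above together with the set of all dense subsets of $\omega^{<\omega}$ in $V$. The definition is then absolute between transitive models of $\mathrm{ZF}$. If $x\mathrel{E_1}y$ then $x^n=y^n$ for all large $n$, so $c(x)=c(y)$. On $V$ only case \ref{casea} occurs, and there the label is a complete invariant.

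Now work in an extension by a Cohen real. If $x$ is not in case \ref{casea} then no $x^n$ is in $V$. By Lemma \ref{chartlemm} and the ccc, $x$ is then in case \ref{caseb}. Suppose toward a contradiction that $x,y$ are inequivalent and $c(x)=c(y)$. They have the same label, so both are in case \ref{caseb}. Comparing $S_f(x)$ and $S_f(y)$ for any $f$, we see that $j_n(x)=j_n(y)$ for all large $n$. As $x^n\neq y^n$ and the same chart fits both, $d_n(x)\neq d_n(y)$ for these $n$.

Let $s_n$ be the longest common initial segment of $d_n(x)$ and $d_n(y)$, with $s_n=\emptyset$ for the finitely many exceptional $n$. Take $f$ as in Lemma \ref{avoidlemm}. For infinitely many $n$, both $k^f_n(x)$ and $k^f_n(y)$ are at least $|s_n|$, so the recorded initial segments of $d_n(x)$ and $d_n(y)$ differ. Hence $S_f(x)\sd S_f(y)$ is infinite, contradicting $c(x)=c(y)$.
\end{proof}

\subsection{The case of an arbitrary analytic ideal}\label{idealsection}

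Throughout this section, $I$ is an analytic ideal on $\omega$. We begin with a converse to Proposition \ref{frechetprop}.

\begin{prop}\label{tallprop}
If $I$ is tall and $\omega\notin I$, then $E_I$ is turbulent and its classes are dense.
\end{prop}

\begin{proof}
A proper ideal with the Baire property that contains the finite sets is dense and meager, and so are its cosets. Let $x\subseteq\omega$ be Cohen generic and suppose $z\in V[[x]]_{E_I}\setminus V$ has minimal rank. Then $z\subseteq S$ for some $S\in V$, say $z=\tau^x$ for a name $\tau$ for a subset of $S$. In $V[x]$, let
$$U=\{k<\omega\mid\tau^{x\sd\{k\}}\neq\tau^x\}.$$
This set is infinite. Otherwise, $x$ extends a condition $p$ forcing $\dot U\subseteq\dom(p)$. Below $p$, finite changes outside of $\dom(p)$ then do not affect $\tau$. So no two extensions of $p$ decide a statement $\check s\in\tau$ differently, and $z\in V$.

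Tallness is $\Pi^1_2$, so in $V[x]$ there is an infinite $d\subseteq U$ with $d\in I$. Let $g$ be a Cohen generic subset of $d$ over $V[x]$. All finite variants of $x$ are generic over $V$, so by density $x\sd g$ is Cohen generic over $V$ as well. It is equivalent to $x$, hence $z=\sigma^{x\sd g}$ for a name $\sigma\in V$ for a subset of $S$. This equality is forced over $V[x]$ by a condition of the form $\dot g\cap n=e$.

\begin{claim}
$\sigma^{x\sd e\sd e'}=z$ for every finite $e'\subseteq d\setminus n$.
\end{claim}

\begin{proof}
Let $s\in S$. For some $m\geq n$ with $e'\subseteq m$, the first $m$ digits of $x\sd e\sd e'$ decide $\check s\in\sigma$. The condition $\dot g\cap m=e\cup e'$ forces both that $x\sd\dot g$ begins with these digits and that $\sigma^{x\sd\dot g}=z$. So the decision is positive exactly if $s\in z$.
\end{proof}

In particular $\sigma^{x\sd e}=\tau^x$, and $x$ extends a condition $p$ which forces this. For $k\in d\setminus(n\cup\dom(p))$ we obtain
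$$\tau^{x\sd\{k\}}=\sigma^{x\sd\{k\}\sd e}=z=\tau^x,$$
contrary to $k\in U$.
\end{proof}

Our next goal is to find a copy of $\Br$ inside a given ideal. For $i<2$, an \textit{$i$-chain} is a subset of $\{z\res n\mid z(n)=i\}$ for some $z\in 2^\omega$.

\begin{defn}
A \textit{fork} for $I$ is an injection $u\colon T\to\omega$ which maps all $0$-chains to sets in $I$ and all $1$-chains to sets in $I^\perp$.
\end{defn}

This configuration comes from the work of Todorcevic \cite{Tod96} and Avil\'es and Todorcevic \cite{AT11} on analytic gaps, see also \cite{DK08}. We will improve a fork by applying Ramsey theory to antichains of $T$, a method familiar from the study of Rosenthal compacta \cite{ADK08}.

Call $e\colon T\to T$ a \textit{strong embedding} if $e(s)\cat i\subseteq e(s\cat i)$ for all $s,i$ and $|e(s)|$ depends only on $|s|$. Strong embeddings are closed under composition and map $i$-chains to $i$-chains.

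\begin{fact}[Milliken \cite{Mil81}, see also {\cite[Chapter 6]{Tod10}}]\label{millikenfact}
If $\mathcal X$ is an analytic set of strong embeddings, there is a strong embedding $e_0$ so that $e_0\circ e\in\mathcal X$ holds either for all strong embeddings $e$ or for none.
\end{fact}

\begin{lemm}\label{forklemm}
If $I$ is Fr\'echet and has a fork, then some restriction of $I$ is isomorphic to $\Br$.
\end{lemm}

\begin{proof}
For $i,j<2$, call $\{t_n\mid n<\omega\}\subseteq T$ an \textit{$(i,j)$-comb} if there are $z\in2^\omega$ and numbers $m_0<|t_0|<m_1<|t_1|<\dots$ with
$$z(m_n)=i,\qquad z(|t_n|)=j\qquad\text{and}\qquad(z\res m_n)\cat(1-i)\subseteq t_n$$
for all $n$. By K\H{o}nig's lemma and the pigeonhole principle, every infinite antichain contains a comb of one of the four types.

Let $L_{ij}=\{(ij)^n\cat(1-i)\mid n<\omega\}$. Every $(i,j)$-comb is the image of $L_{ij}$ under a strong embedding. To see this, send $(ij)^n$ to $z\res m_n$, send $(ij)^n\cat i$ to $z\res|t_n|$ and $(ij)^n\cat(1-i)$ to $t_n$. At any other node, obtain $e(s\cat k)$ by padding $e(s)\cat k$ with zeros to the required length.

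Let $u$ be a fork. The sets $\{e\mid u[e[L_{ij}]]\in I\}$ are analytic. We apply Fact \ref{millikenfact} four times, each time replacing $u$ by $u\circ e_0$. Afterwards, the ideal
$$J=\{a\subseteq T\mid u[a]\in I\}$$
contains either all $(i,j)$-combs or none of them, for each pair $(i,j)$. Note that $J$ is analytic and Fr\'echet, all $0$-chains are in $J$ and all $1$-chains are in $J^\perp$.

\begin{claim}
$J$ contains no comb.
\end{claim}

\begin{proof}
Suppose $J$ contains all $(i,j)$-combs. Define an injection $w\colon\omega^{<\omega}\to T$ by
$$w(\emptyset)=\langle0\rangle,\qquad w(s\cat k)=w(s)\cat1\cat(ij)^k\cat(1-i).$$
All values of $w$ have odd length. We show that a tree $S\subseteq\omega^{<\omega}$ is wellfounded exactly if $w[S]\in J$. This is a contradiction, as the set of wellfounded trees is not analytic.

If $S$ is illfounded, then $w[S]$ contains an infinite $1$-chain and so is not in $J$. Suppose $S$ is wellfounded and $S'\subseteq S$ is infinite. By K\H{o}nig's lemma, there is $s$ so that for infinitely many $k$, some $s_k\in S'$ extends $s\cat k$. Let $z=w(s)\cat1\cat ijij\dots$. The node $w(s_k)$ leaves $z$ at position $|w(s)|+1+2k$, where $z$ has value $i$. Its length is odd and greater than $|w(s)|$, so $z(|w(s_k)|)=j$. Hence infinitely many of the $w(s_k)$ form an $(i,j)$-comb. This shows that $w[S]$ has no infinite subset in $J^\perp$. As $J$ is Fr\'echet, $w[S]\in J$.
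\end{proof}

So $J$ contains no infinite antichain. Define $h\colon T\to T$ by $h(\emptyset)=\emptyset$ and $h(s\cat k)=h(s)\cat0\cat k$. This injection maps branches to $0$-chains and antichains to antichains. By Lemma \ref{branchlemm}, $a\in\Br$ if and only if $u[h[a]]\in I$.
\end{proof}

It remains to analyze ideals without forks. Fix a continuous surjection $\pi\colon\omega^\omega\to I$. Say that $t\in\omega^{<\omega}$ \textit{covers} $W\subseteq\omega$ if every $b\in I\res W$ is a subset of $\pi(r)$ for some $r\supseteq t$. Our use of this notion is modeled on the proof, going back to Christensen and Saint Raymond, that analytic $\sigma$-ideals of compact sets are $G_\delta$, see \cite{KLW87}.

\begin{lemm}\label{coverlemm}
Suppose $I$ has no fork and is Fr\'echet both in $V$ and in the extension by a Cohen real. If $t$ covers $W$, then there are countably many sets, each covered by some $t\cat i$, so that every $b\in I\res W$ is contained in one of them.
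\end{lemm}

\begin{proof}
Call a set \textit{small} if it is covered by some $t\cat i$. For $\sigma\in\omega^{<\omega}$, let $[\sigma]$ be the corresponding basic open subset of $\omega^\omega$. For closed $P\subseteq\omega^\omega$, put
$$C(P,\sigma)=\bigcup\{\pi(r)\mid r\in P\cap[\sigma]\}.$$
Start with $P_0=\{r\mid\pi(r)\subseteq W\}$. Obtain $P_{\alpha+1}$ from $P_\alpha$ by removing all $[\sigma]$ for which $C(P_\alpha,\sigma)$ is small, and take intersections at limits. These closed sets stabilize at a countable stage, say with value $P$. If $P=\emptyset$, the small sets $C(P_\alpha,\sigma)$ encountered on the way are as required. So assume $P\neq\emptyset$. We will construct a fork.

If $[\sigma]$ meets $P$, then $C_\sigma=C(P,\sigma)$ is not small. Taking a finite union of witnesses, we find $b_\sigma\in I\res C_\sigma$ which is not contained in any $\pi(r)$ with $r\supseteq t\cat i$ and $i\leq|\sigma|$. For $r\in P$ let
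$$B_r=\bigcup_{n<\omega}b_{r\res n}.$$
This subset of $W$ is not contained in any $\pi(r')$ with $r'\supseteq t$. As $t$ covers $W$, we get $B_r\notin I$.

By absoluteness, $B_r\notin I$ also holds for a Cohen generic $r\in P$. The model $V[r]$ is either $V$ or an extension by a Cohen real, so there $B_r$ has an infinite subset in $I^\perp$. Being such a subset is a coanalytic property. Reading a name for it continuously, we obtain a dense $G_\delta$ set $G\subseteq P$ and a continuous map $r\mapsto A_r$ on $G$ so that $A_r$ is an infinite subset of $B_r$ in $I^\perp$. Since $A_r$ has finite intersection with each $b_\sigma$, and $b_{r\res m}\subseteq C_{r\res n}$ for $m\geq n$,
\begin{equation}\label{almosteq}
A_r\setminus C_{r\res n}\text{ is finite for all }r\in G\text{ and }n<\omega.
\end{equation}

Write $G=\bigcap_nO_n$ with $O_n$ dense and open in $P$. By recursion on $s\in T$, we choose $u(s)<\omega$ and $\sigma_s\in\omega^{<\omega}$ with $\emptyset\neq P\cap[\sigma_s]\subseteq O_{|s|}$. Given $\sigma_s$, pick $r\in G\cap[\sigma_s]$. By \eqref{almosteq}, there is $u(s)\in A_r\cap C_{\sigma_s}$ different from the finitely many values chosen so far. By continuity, there are proper extensions $\sigma_{s\cat0},\sigma_{s\cat1}$ of $\sigma_s$ as required so that
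\begin{enumerate}
\item $u(s)\in\pi(r')$ for all $r'\in P\cap[\sigma_{s\cat0}]$ and
\item $u(s)\in A_{r'}$ for all $r'\in G\cap[\sigma_{s\cat1}]$.
\end{enumerate}
For $z\in2^\omega$, the point $r=\bigcup_n\sigma_{z\res n}$ is in $G$. The $0$-chains along $z$ are mapped into $\pi(r)$ and the $1$-chains along $z$ are mapped into $A_r$. Thus $u$ is a fork.
\end{proof}

\begin{lemm}\label{intersectlemm}
Under the assumptions on $I$ made in Lemma \ref{coverlemm}, $I$ is the intersection of countably many countably generated ideals.
\end{lemm}

\begin{proof}
Note that $\emptyset$ covers $\omega$. By repeated use of Lemma \ref{coverlemm}, we find a countable set $R$ of pairs with $(\emptyset,\omega)\in R$ so that for all $(t,W)\in R$,
\begin{enumerate}[label=$(R.\roman*)$]
\item\label{R1} $t$ covers $W$ and
\item\label{R2} for every $b\in I\res W$ there is $(t\cat i,W')\in R$ with $b\subseteq W'$.
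\end{enumerate}
For $(t,W)\in R$ and finite $e\subseteq W$, let $J_{t,W,e}$ be the (possibly improper) ideal generated by the finite sets, the set $\omega\setminus W$ and all $W'\supseteq e$ with $(t\cat i,W')\in R$ for some $i$. If $b\in I$, then \ref{R2} applied to $(b\cap W)\cup e$ shows $b\in J_{t,W,e}$. So $I$ is contained in the intersection $J$ of these countably many ideals.

Suppose $J\neq I$. As $I$ is Fr\'echet, there is an infinite $A\in J\cap I^\perp$. We construct $(t_n,W_n)\in R$ and sets $e_n\subseteq A\cap W_n$ of size $n$ so that $A\cap W_n$ is infinite. Start with $(\emptyset,\omega)$ and $e_0=\emptyset$. In step $n$, form $e_{n+1}$ by adding a new element of $A\cap W_n$ to $e_n$. The infinite set $A\cap W_n$ belongs to $J_{t_n,W_n,e_{n+1}}$. So it has infinite intersection with some $W_{n+1}\supseteq e_{n+1}$ for which there is $t_{n+1}=t_n\cat i$ with $(t_{n+1},W_{n+1})\in R$.

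By \ref{R1}, there are $r_n\supseteq t_n$ with $e_n\subseteq\pi(r_n)$. They converge to $r=\bigcup_nt_n$, so $\bigcup_ne_n\subseteq\pi(r)$ by continuity. Thus $A\cap\pi(r)$ is infinite, contradicting $A\in I^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{idealthm}.]
For any infinite $B\subseteq\omega$, the inclusion map reduces $E_{I\res B}$ to $E_I$. So the first assertion follows from Propositions \ref{frechetprop} and \ref{tallprop}.

\ref{it1}$\Rightarrow$\ref{it2}: By Theorem \ref{noclassthm} and Fact \ref{shanifact}, no restriction of $I$ is isomorphic to $\Br$. Let $d$ be a Cohen real. A Cohen extension of $V[d]$ is also one of $V$, so $E_I$ remains generically classifiable in $V[d]$. Hence no turbulent relation reduces to it there, and $I$ is Fr\'echet in $V[d]$ by the first assertion.

\ref{it2}$\Rightarrow$\ref{it3}: Having an infinite subset in $I^\perp$ is a $\Sigma^1_2$ property, so $I$ is Fr\'echet in $V$ too. By Lemma \ref{forklemm} it has no fork, and Lemma \ref{intersectlemm} applies.

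\ref{it3}$\Rightarrow$\ref{it4}: Let $I=\bigcap_nJ_n$ and let $\langle C_{n,m}\mid m<\omega\rangle$ be increasing and cofinal in $J_n$. Then $x\sd y\in J_n$ exactly if $x\setminus C_{n,m}=y\setminus C_{n,m}$ for all large $m$. Thus
$$x\mapsto\bigl\langle\langle x\setminus C_{n,m}\mid m<\omega\rangle\bigm| n<\omega\bigr\rangle$$
reduces $E_I$ to $E_1^\omega$.

\ref{it4}$\Rightarrow$\ref{it5}: Apply the classification from Theorem \ref{lengththm} in every coordinate and reindex by a bijection between $\omega\times\addM$ and $\addM$. This is a generic classification of $E_1^\omega$, and Fact \ref{shanifact} transfers it to $E_I$.

Finally, \ref{it5}$\Rightarrow$\ref{it1} is immediate.
\end{proof}

The hypothesis of the next corollary holds, for example, if $\covM>\omega_1$ or if every real has a sharp.

\begin{cor}\label{repaircor}
Assume that for every real $a$ there is a Cohen real over $L[a]$. Then for every analytic ideal $I$, exactly one of the following holds:
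\begin{enumerate}
\item $E_I$ is generically classifiable.
\item $E_\Br$ or some turbulent equivalence relation is Borel reducible to $E_I$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorems \ref{mainthm} and \ref{idealthm}, it suffices to see that a Fr\'echet ideal $I$ stays Fr\'echet after adding a Cohen real. Suppose $p$ forces that $\dot B\notin I$ and $I\res\dot B$ is tall. We may assume that a real $a$ codes both $I$ and $\dot B$. The forced statement is $\Pi^1_2$, so $p$ also forces it over $L[a]$. Evaluate $\dot B$ by an $L[a]$-generic filter in $V$ that contains $p$. By absoluteness, the resulting set shows that $I$ is not Fr\'echet in $V$.
\end{proof}

\section{Conclusion}

By Theorem \ref{idealthm}, the analytic ideals fall into three classes. Conjecture \ref{shaniconj} fails exactly for those in the middle row, which includes $\Br$.

\begin{center}
\begin{tabular}{l|l|l}
Analytic ideal $I$ & Turbulence below $E_I$ & Generically classifiable\\
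\hline
not Fr\'echet & yes & no\\
Fr\'echet, $E_I\not\leq_B E_1^\omega$ & no & no\\
$E_I\leq_B E_1^\omega$ & no & yes
\end{tabular}
\end{center}

Our proof that $E_\Br$ is the only further obstruction depends on taking unions of members of an ideal, and it does not apply to other equivalence relations. We do not know whether the amended conjecture holds in general, even assuming large cardinals.

\begin{que}
Let $E$ be a Borel equivalence relation to which neither $E_\Br$ nor any turbulent equivalence relation is Borel reducible. Is $E$ generically classifiable?
\end{que}

\end{document}
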